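\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[An area identity for the workload correlation function]{An area identity for the correlation function\\ of a queue with L\'evy input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r(t)$ be the lag-$t$ correlation of the stationary workload in a queue fed by an arbitrary L\'evy process, with infinite or finite buffer. Berkelmans, Cichocka and Mandjes proved that $r(\cdot)$ is non-negative, non-increasing, and convex. We obtain all three properties, for both models, from one identity with a short direct proof. It expresses the covariance function, and also its decrements, as the expected area of a region that shrinks with time. The argument needs no rearrangement or correlation inequality, no conditioning, and no explicit formula for double-sided reflection.
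\end{abstract}

\maketitle

\section{Introduction}

Let $(Q_t)_{t\in{\mathbb R}}$ be the stationary workload of a queue with L\'evy input, and suppose that $Q_0$ has a finite, positive variance. The memory of the queue is measured by
\[c(t):={\mathbb C}{\rm ov}(Q_0,Q_t),\qquad r(t):=\frac{c(t)}{c(0)},\qquad t\geqslant 0.\]
This note concerns the theorem that $r(\cdot)$ is non-negative, non-increasing, and convex, whatever the driving L\'evy process.

The first results of this type relied on transforms. Ott \cite{OTT} treated compound Poisson input, Es-Saghouani and Mandjes \cite{EM} spectrally positive input, and Glynn and Mandjes \cite{GM} spectrally negative input. Baccelli and Veitch \cite{BV} proposed an approach based on associated random variables, and observed that convexity amounts to non-positive correlation of non-overlapping increments. For stochastically monotone chains in discrete time, non-negativity and monotonicity go back to Daley \cite{DA}. The two works closest to ours are the following.
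\begin{itemize}
\item[$\circ$] Berkelmans, Cichocka and Mandjes \cite[Thms.\ 1 and 2]{BCM} proved the theorem in full, for reflection at $0$ and for reflection at $0$ and $K>0$. They first establish a rearrangement inequality, and then apply it conditionally three times, once for each property. Their finite-buffer argument uses the explicit reflection formula of \cite{KRU}.
\item[$\circ$] Kella and Mandjes \cite{KM} gave a compact proof within a more general theory of stochastically monotone Markov processes. It rests on a quoted result: comonotone pairs maximize the mean of a supermodular function. This is applied conditionally, once with three time points for monotonicity and once with four for convexity. Non-negativity comes from the covariance inequality for comonotone pairs.
\end{itemize}

Our contribution is to replace these inequalities by a single equality. Let $Q^x_t$ be the workload that the same input would produce from initial level $x$. We show that, for every $s\geqslant 0$,
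\begin{equation}\label{intro}
c(t)-c(t+s)=\E\int_{Q_{-s}}^{Q_0}(Q_t-Q^x_t)\dd x,
\end{equation}
and that $c(t)$ itself is given by the same expression with an independent copy of $Q_0$ in place of $Q_{-s}$. The integral is the area enclosed by the graph of $x\mapsto Q^x_t$ and the horizontal line at height $Q_t$, over an interval that does not depend on $t$. Workloads with a common input neither cross nor move apart, so this area can only shrink as $t$ grows. The three properties can thus be read off from the formula.

Several ingredients are borrowed. The coupling with an independent copy appears in \cite{GM}, and the comparison of $Q_0$ with both an independent copy and an earlier workload in \cite{BCM}. The pathwise property just mentioned is well known \cite{BCM,KM,KRU}; we include its proof. Passing to the primitive of a monotone function is the classical route to cyclic monotonicity \cite[Section~24]{RO}, and hence to rearrangement inequalities. What we add is to apply this device pathwise to $x\mapsto Q^x_t$ and to keep the exact remainder. Its evident monotonicity in $t$ makes a separate comparison argument for convexity unnecessary.

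\section{L\'evy input: structural properties from an area identity}

The complete proof for the infinite buffer is given in the first subsection. The second subsection checks the one pathwise property that is needed to use the same proof for a finite buffer.

\subsection{Single-sided reflection}

Let $(X_t)_{t\in{\mathbb R}}$ be a real-valued L\'evy process with c\`adl\`ag paths, $X_0=0$ and $\E X_1<0$. The stationary workload is $Q_t:=\sup_{s\leqslant t}(X_t-X_s)$, and we assume $\E Q_0^2<\infty$. Write $X^+:=(X_t)_{t\geqslant 0}$ for the future input. For $x,t\geqslant 0$, the workload started at level $x$ is
\[Q^x_t:=X_t+\max\{x,L_t\},\qquad\mbox{where}\quad L_t:=-\inf_{0\leqslant u\leqslant t}X_u.\]
Besides stationarity, we use two properties of this model.
\begin{itemize}
\item[(P1)] The past $(Q_u)_{u\leqslant 0}$ is independent of $X^+$, and $Q_t=Q^{Q_0}_t$ for $t\geqslant 0$.
\item[(P2)] For $x\leqslant y$, the gap $Q^y_t-Q^x_t$ is non-negative and non-increasing in $t$.
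\end{itemize}
Property (P1) follows by splitting the supremum defining $Q_t$ at $s=0$. Property (P2) holds because the gap equals $(y-\max\{x,L_t\})^+$ and $L_t$ is non-decreasing.

\begin{lemma}\label{AREA}
Let $Y$ be distributed as $Q_0$ and independent of $X^+$; it may depend on $Q_0$. Let $I$ be the interval with endpoints $Y$ and $Q_0$. Then, for all $t\geqslant 0$,
\begin{equation}\label{area}
\E\big((Q_0-Y)\,Q_t\big)=\E\int_I|Q_t-Q^x_t|\dd x.
\end{equation}
\end{lemma}

{\it Proof}: Put $F(y):=\int_0^yQ^x_t\dd x$, a measurable function of $(y,X^+)$. The pairs $(Y,X^+)$ and $(Q_0,X^+)$ have the same law, and hence so do $F(Y)$ and $F(Q_0)$. Their common mean is finite, since $0\leqslant F(Q_0)\leqslant Q_0Q_t$ by (P1) and (P2). Therefore
\[\E\big((Q_0-Y)\,Q_t\big)=\E\big((Q_0-Y)\,Q_t-F(Q_0)+F(Y)\big)=\E\int_Y^{Q_0}(Q_t-Q^x_t)\dd x.\]
By (P2), the integrand is non-negative on $I$ if $Y\leqslant Q_0$, and non-positive on $I$ if $Y>Q_0$, in which case the orientation is reversed. So the last integral is the one in (\ref{area}). \hfill$\Box$

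\begin{theorem}\label{T1}
For a L\'evy process reflected at $0$, the stationary correlation function $r(\cdot)$ is non-negative, non-increasing, and convex on $[0,\infty)$.
\end{theorem}

{\it Proof}: By (P2), $|Q_t-Q^x_t|$ is non-increasing in $t$ for every $x$, and $I$ does not depend on $t$. Thus (\ref{area}) is a non-negative, non-increasing function of $t$, for every admissible $Y$.

(A)~Let $Y$ be a copy of $Q_0$ that is independent of $(Q_0,X^+)$. The left-hand side of (\ref{area}) is then $c(t)$. Hence $c(\cdot)$ is non-negative and non-increasing.

(B)~Let $Y=Q_{-s}$ with $s\geqslant 0$, which is admissible by (P1). By stationarity, the left-hand side of (\ref{area}) is now $c(t)-c(t+s)$. As this is non-increasing in $t$,
\[c(t)-c(t+s)\geqslant c(t+s)-c(t+2s),\qquad s,t\geqslant 0.\]
So $c(\cdot)$ is midpoint convex, and being non-increasing it is convex. (Repeated bisection gives $c(a+\lambda(b-a))\leqslant(1-\lambda)c(a)+\lambda c(b)$ for $0\leqslant a<b$ and dyadic $\lambda\in[0,1]$; for other $\lambda$, approximate from below and use monotonicity.) Division by $c(0)$ gives the claim. \hfill$\Box$

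\begin{remark}{\em
The stationary GI/G/1 waiting times obey $W_{n+1}=(W_n+U_n)^+$, with i.i.d.\ $U_n$ and with $(W_k)_{k\leqslant 0}$ independent of $(U_n)_{n\geqslant 0}$. Each map $w\mapsto(w+U_n)^+$ is non-decreasing and $1$-Lipschitz, which gives (P2). If $0<{\mathbb V}{\rm ar}\,W_0<\infty$, the proof above, with integer $s$ and $t$, shows that the correlation sequence is non-negative, non-increasing, and convex. This recovers \cite[Remark~1]{BCM}. \hfill$\diamond$}
\end{remark}

\subsection{Double-sided reflection}

Now let the buffer have size $K\in(0,\infty)$, and let $X$ be any L\'evy process, with no condition on its mean. For $x\in[0,K]$, the workload started at $x$ is defined by the Skorokhod problem
\[Q^x_t=x+X_t+A^x_t-B^x_t\in[0,K],\qquad t\geqslant 0.\]
Here $A^x$ and $B^x$ are non-decreasing and right-continuous, vanish at time $0$, and satisfy
\begin{equation}\label{reg}
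\int_0^\infty 1_{\{Q^x_t>0\}}\dd A^x_t=\int_0^\infty 1_{\{Q^x_t<K\}}\dd B^x_t=0.
\end{equation}
This standard definition is well posed: for each c\`adl\`ag input there is exactly one solution, and it depends measurably on $(x,X^+)$; see e.g.\ \cite{KRU}. Let $(Q_t)_{t\in{\mathbb R}}$ be a stationary version of the resulting Markov process, driven after time $0$ by an input $X^+$ that is independent of its past. Then (P1) holds by construction, and $\E Q_0^2\leqslant K^2$. It remains to verify (P2), which we do directly from (\ref{reg}).

\begin{lemma}\label{GAP}
For $0\leqslant x\leqslant y\leqslant K$, the gap $Q^y_t-Q^x_t$ is non-negative and non-increasing in $t$.
\end{lemma}

{\it Proof}: First take $x,y\in[0,K]$ in either order, and put
\[D_t:=Q^y_t-Q^x_t=y-x+(A^y_t+B^x_t)-(A^x_t+B^y_t).\]
If $D_t>0$, then $Q^y_t>0$ and $Q^x_t<K$. By (\ref{reg}), the Stieltjes measure ${\rm d}D$ is therefore non-positive on the set $\{t:D_t>0\}$.

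Let $a<b$ and $D_b>0$. We claim that $D>0$ throughout $[a,b]$. If not, define $\sigma:=\sup\{t\in[a,b]:D_t\leqslant 0\}$. Either $D_\sigma\leqslant 0$ and $D>0$ on $(\sigma,b]$, so that $D_b\leqslant D_\sigma\leqslant 0$; or $D_{\sigma-}\leqslant 0$ and $D>0$ on $[\sigma,b]$, so that $D_b\leqslant D_{\sigma-}\leqslant 0$. Both contradict $D_b>0$. The claim follows, and it gives $D_b\leqslant D_a$. Hence $\max\{D_t,0\}$ is non-increasing in $t$.

Now let $x\leqslant y$. Exchanging $x$ and $y$ in the above yields $\max\{-D_t,0\}\leqslant\max\{x-y,0\}=0$. So $D_t$ is non-negative, and $D_t=\max\{D_t,0\}$ is non-increasing. \hfill$\Box$

\begin{theorem}\label{T2}
For a L\'evy process reflected at $0$ and at $K>0$, the stationary correlation function $r(\cdot)$ is non-negative, non-increasing, and convex on $[0,\infty)$.
\end{theorem}

{\it Proof}: The proofs of Lemma \ref{AREA} and Thm.\ \ref{T1} use only that the workload is non-negative, stationary and square-integrable, together with (P1) and (P2). By Lemma \ref{GAP} they apply unchanged. \hfill$\Box$

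\begin{remark}{\em
In both models, the independence of the increments serves to give $(Y,X^+)$ and $(Q_0,X^+)$ the same law. With Markov additive input, (P2) still holds, but these laws generally differ, because the workload and the future input both depend on the background state. This is the step at which the proof stops working in that setting, for which \cite{BCM} reports that the structural properties can fail. \hfill$\diamond$}
\end{remark}

\end{document}
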